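\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\idp}{\mathfrak{p}}
\newcommand{\idP}{\mathfrak{P}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idc}{\mathfrak{c}}
\newcommand{\idd}{\mathfrak{d}}
\newcommand{\ide}{\mathfrak{e}}
\newcommand{\idf}{\mathfrak{f}}
\newcommand{\fld}{\mathbb{F}}
\newcommand{\integer}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the arithmetic analogue of Christol's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uramoto's arithmetic analogue of Christol's theorem states that a Witt vector over the ring $O_K$ of integers of a number field, with algebraic integers as coefficients, is integral over $O_K$ exactly when a finite automaton generates its coefficients. We prove it directly from the definition of Witt vectors. Two Witt vectors that first differ at an ideal $\ida$ are congruent there modulo $\ida$, so only finitely many Witt vectors have all their coefficients in a given finite set. The proof uses no Galois theory, bounds the number of states, and works over every Dedekind domain with finite residue fields. We also reprove the consequences for $\Lambda$-rings and periodicity.
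\end{abstract}

\section{Introduction}
\label{s1}
\noindent
This paper gives a short proof of the following theorem of Uramoto \cite{Uramoto18}. Here $K$ is a number field, $O_{\bar K}$ is the ring of all algebraic integers, and $W_{O_K}(O_{\bar K})$ is Borger's ring of Witt vectors \cite{Borger}. Its elements are certain families $\xi=(\xi_\ida)$ of algebraic integers indexed by the non-zero ideals of $O_K$ (definitions are in \S\ref{s2s1} and \S\ref{s3s1}).

\begin{thm}[arithmetic analogue of Christol's theorem]
\label{main}
An element of $W_{O_K}(O_{\bar K})$ is integral over $O_K$ if and only if it is automatic.
\end{thm}

\noindent
The model for this statement is Christol's theorem \cite{Christol,CKMR}, which identifies the algebraic elements of $\fld_q[[t]]$ with the automatic ones. In both theorems the difficulty is to show that an orbit is finite. In Theorem \ref{main} it is the orbit of an integral Witt vector under the shifts $\psi_\idp$, of which there is one for each prime $\idp$.

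The earlier proof known to us is that of \cite{Uramoto18}, with the corrigendum in \cite[\S2]{Uramoto20}. It reduces to coefficients in a finite Galois extension $L/K$, proves congruences among the coefficients modulo powers of the primes of $L$, and settles the case $L=K$. It then changes the base ring from $O_K$ to $O_L$ by means of the norm of ideals. Finally, it identifies almost all $\psi_\idp$ with Frobenius automorphisms and treats the remaining primes separately.

None of these steps is needed here. We compare \emph{two} Witt vectors $\xi\neq\eta$ whose coefficients lie in the same finite set $C$. At a first ideal $\ida$ where they differ, $\xi_\ida-\eta_\ida$ is divisible by $\ida$ (Lemma \ref{first coefficient}). Only finitely many ideals divide a non-zero difference of two elements of $C$, so there are only finitely many such Witt vectors (Lemma \ref{finiteness}). Since shifting creates no new coefficients, the orbit is finite. The divisibility itself is a standard feature of Witt vectors (cf.\ Remark \ref{credit}); our contribution is to observe that it yields the theorem. The whole proof is contained in \S\ref{s2s1} and \S\ref{s3}, and assumes only the basic ideal theory of Dedekind domains.

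For completeness, \S\ref{s4} also proves the consequences drawn in \cite{Uramoto18}. We write $O_K\langle\xi\rangle$ for the $O_K$-algebra generated by the orbit of $\xi$.

\begin{thm}
\label{second}
Let $\xi\in W_{O_K}(O_{\bar K})$. (I) For integral $\xi$, the algebra $K\otimes O_K\langle\xi\rangle$ is a finite \'etale $\Lambda$-ring over $K$ with an integral model. (II) The vector $\xi$ is integral over $O_K$ if and only if it is periodic with respect to some modulus of $K$.
\end{thm}

\noindent
In \cite{Uramoto18}, claim (II) is deduced from the classification of $\Lambda$-rings by Borger and de Smit \cite{Borger_Smit}. We follow the strategy of that classification but apply it directly to the coefficients, so that only textbook class field theory is quoted.

\section{Preliminaries}
\label{s2}
\noindent
The definitions in this section, and their formal consequences, come from \cite[\S1]{Borger} and \cite{Borger_Smit}. We include the proofs.

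\subsection{Witt vectors}
\label{s2s1}
\noindent
Let $R$ be a Dedekind domain with field of fractions $K$. Write $I_K$ for the monoid of its non-zero ideals and $P_K$ for the set of its non-zero primes, and assume that $q_\idp:=\#(R/\idp)$ is finite for all $\idp\in P_K$. Throughout, $A$ is a subring of an algebraic closure $\bar K$ that contains $R$ and is integral over $R$. In particular $A\cap K=R$. The cases considered in \cite{Uramoto18} are $R=O_K$ with $A=O_{\bar K}$, or with $A=O_L$ for a finite extension $L/K$.

We work inside the product algebra $\bar K^{I_K}$. Each $\ida\in I_K$ acts on it by the \emph{shift} $(\psi_\ida\xi)_\idb:=\xi_{\ida\idb}$.

\begin{defn}[Witt vectors]
Put $U_0:=A^{I_K}$ and
\[
U_{n+1}:=\bigl\{\xi\in U_n \mid \psi_\idp\xi-\xi^{q_\idp}\in\idp U_n \text{ for all } \idp\in P_K\bigr\}.
\]
A \emph{Witt vector} is an element $\xi$ of $W(A)=W_R(A):=\bigcap_n U_n$, and the $\xi_\ida$ are its \emph{coefficients}.
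\end{defn}

\begin{prop}
\label{closure}
$W(A)$ is an $R$-subalgebra of $A^{I_K}$ stable under the shifts, and
\begin{equation}
\label{derivative}
t\,(\psi_\idp\xi-\xi^{q_\idp})\in W(A)\qquad\text{for all }\xi\in W(A),\ \idp\in P_K,\ t\in\idp^{-1}.
\end{equation}
\end{prop}
\begin{proof}
If $U_n$ is a shift-stable subalgebra, then $\psi_\idp$ and the $q_\idp$-th power induce $R$-algebra maps $U_n\to U_n/\idp U_n$ that commute with the shifts. The set $U_{n+1}$ on which they agree for all $\idp$ is then a shift-stable subalgebra too. This gives the first claim by induction. The vector in (\ref{derivative}) lies in $t\idp U_n\subseteq U_n$ for every $n$, because $\xi\in U_{n+1}$.
\end{proof}

\subsection{$\Lambda$-rings}
\label{s2s2}
\noindent
This subsection is used only for Corollary \ref{union} and in \S\ref{s4}. All our $\Lambda$-rings lie in $\bar K^{I_K}$ and have the shifts as their operators, so the following definition suffices.

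\begin{defn}[$\Lambda$-ring, integral model]
A shift-stable $R$-subalgebra $B\subseteq\bar K^{I_K}$ is a \emph{$\Lambda$-ring} if $\psi_\idp\xi-\xi^{q_\idp}\in\idp B$, or equivalently $\idp^{-1}(\psi_\idp\xi-\xi^{q_\idp})\subseteq B$, for all $\xi\in B$ and $\idp\in P_K$. An \emph{integral model} of a shift-stable $K$-subalgebra $X$ is a $\Lambda$-ring $B\subseteq X$ that is finite over $R$ and spans $X$ over $K$.
\end{defn}

\begin{prop}
\label{largest}
For every shift-stable $K$-subalgebra $X\subseteq\bar K^{I_K}$, the ring $X\cap W(A)$ is the largest $\Lambda$-ring contained in $X\cap A^{I_K}$.
\end{prop}
\begin{proof}
Both $X$ and $W(A)$ are closed under the operations in (\ref{derivative}), so their intersection is a $\Lambda$-ring. A $\Lambda$-ring contained in $U_n$ is contained in $U_{n+1}$, so one contained in $U_0$ is contained in $W(A)$.
\end{proof}

\section{The arithmetic analogue of Christol's theorem}
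\label{s3}
\noindent
We recall what it means for an automaton to generate a Witt vector (\S\ref{s3s1}), and then prove the theorem (\S\ref{s3s2}).

\subsection{Automatic Witt vectors}
\label{s3s1}
\noindent
The automata in Christol's theorem read the digits of an index. Those of \cite{Uramoto18} read its prime factors, in any order.

\begin{defn}[automatic Witt vector]
A \emph{deterministic finite automaton with output} (DFAO) over $P_K$ consists of a finite set $S$ of states, a transition function $\delta:S\times P_K\to S$, an initial state $s_0\in S$ and an output function $\tau:S\to A$. It \emph{generates} $\xi\in W(A)$ if, for every finite sequence of primes $\idp_1,\dots,\idp_r$ with $r\geq0$, the states $s_i:=\delta(s_{i-1},\idp_i)$ satisfy $\tau(s_r)=\xi_{\idp_1\cdots\idp_r}$. A Witt vector generated by some DFAO is \emph{automatic}, and $W^a(A)$ denotes the set of these.
\end{defn}

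\subsection{Arithmetic analogue}
\label{s3s2}
\noindent
We prove the following refined statement. For $R=O_K$ and $A=O_{\bar K}$ it contains Theorem \ref{main}. For $R=O_K$ and $A=O_L$ it is \cite[Theorem 3.4]{Uramoto18}.

\begin{thm}[arithmetic analogue, refined form]
\label{refined}
For $\xi\in W(A)$ the following are equivalent:
\begin{enumerate}
\item $\xi$ is integral over $R$;
\item the set of coefficients $C_\xi:=\{\xi_\ida\mid\ida\in I_K\}$ is finite;
\item the orbit $I_K\xi:=\{\psi_\ida\xi\mid\ida\in I_K\}$ is finite;
\item $\xi$ is automatic.
\end{enumerate}
\end{thm}

Below, prime factors are counted with multiplicity, and a \emph{proper divisor} of $\ida$ is any ideal dividing $\ida$ other than $\ida$ itself.

\begin{lem}[the first non-zero coefficient]
\label{first coefficient}
If $\zeta\in W(A)$ vanishes at all proper divisors of $\ida\in I_K$, then $\zeta_\ida\in\ida A$.
\end{lem}
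\begin{proof}
We use induction on the number of prime factors of $\ida$, for all $\zeta$ at once. The case $\ida=R$ is trivial. Otherwise write $\ida=\idp\idb$ with $\idp$ prime, and let $t\in\idp^{-1}$. By (\ref{derivative}) there is a Witt vector $\zeta'$ with coefficients
\[
\zeta'_\idc=t\,(\zeta_{\idp\idc}-\zeta_\idc^{\,q_\idp}).
\]
If $\idc$ is a proper divisor of $\idb$, then $\idc$ and $\idp\idc$ are proper divisors of $\ida$, so $\zeta'_\idc=0$. Hence $\zeta'_\idb\in\idb A$ by induction. But $\zeta'_\idb=t\zeta_\ida$, since $\zeta_\idb=0$. As $t$ was arbitrary, $\idp^{-1}\zeta_\ida\subseteq\idb A$. Multiplying by $\idp$ gives $\zeta_\ida\in\ida A$.
\end{proof}

Every non-zero element of $A$ divides a non-zero element of $R$, namely the constant term of a monic equation of least degree for it. Taking a product, we see that an element $d$ as in the next lemma always exists. Let $\nu(d)$ denote the number of ideals dividing $dR$.

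\begin{lem}[finiteness]
\label{finiteness}
Let $C\subseteq A$ be finite, and let $0\neq d\in R$ be divisible in $A$ by every difference of two distinct elements of $C$. Then at most $(\#C)^{\nu(d)}$ Witt vectors have all their coefficients in $C$.
\end{lem}
\begin{proof}
It suffices to show that any two such vectors $\xi\neq\eta$ differ at a divisor of $dR$. Choose $\ida$ with $\xi_\ida\neq\eta_\ida$ and with as few prime factors as possible. Lemma \ref{first coefficient}, applied to $\xi-\eta$, gives $\xi_\ida-\eta_\ida\in\ida A$. Hence $d\in\ida A$, and so $d\ida^{-1}\subseteq A\cap K=R$. Thus $\ida$ divides $dR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refined}]
$(1)\Leftrightarrow(2)$. A polynomial over $R$ vanishes at $\xi$ exactly when it vanishes on $C_\xi$. A monic polynomial has finitely many roots in $\bar K$. Conversely, since $A$ is integral over $R$, some monic polynomial vanishes on any given finite subset of $A$.

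$(2)\Rightarrow(3)$. Each $\psi_\ida\xi$ is a Witt vector with coefficients in $C_\xi$, so Lemma \ref{finiteness} applies.

$(3)\Rightarrow(4)$. Take the usual orbit automaton: $S=I_K\xi$, $s_0=\xi$, $\delta(\eta,\idp)=\psi_\idp\eta$ and $\tau(\eta)=\eta_{(1)}$. Any prime factorization of $\ida$ leads to the state $\psi_\ida\xi$, whose output is $\xi_\ida$.

$(4)\Rightarrow(2)$. All coefficients lie in the finite set $\tau(S)$.
\end{proof}

\begin{rem}[origin of the ingredients]
\label{credit}
For $R=\integer$, Lemma \ref{first coefficient} can be read off from the classical formula $\zeta_n=\sum_{m\mid n}m\,x_m^{n/m}$ in Witt coordinates $x_m$. For a single prime of a general $R$, it is part of Borger's description of truncated Witt rings by gluing (see the introduction of \cite{Borger}). The operation (\ref{derivative}), which lets us avoid coordinates, is the arithmetic derivation of Joyal \cite{Joyal} and Buium \cite{Buium}, with $t$ in place of $1/p$. The list of four conditions and the easy implications are as in \cite{Uramoto18}. The new step is the proof of $(2)\Rightarrow(3)$.
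\end{rem}

We did not have to pass from $O_{\bar K}$ to a finite extension. The comparison between the two, which completes \cite[Corollary 1]{Uramoto18}, is formal.

\begin{cor}
\label{union}
Let $K$ be a number field and $R=O_K$. For every finite extension $L/K$ in $\bar K$ we have $W(O_L)=L^{I_K}\cap W(O_{\bar K})$. Consequently $W^a(O_{\bar K})=\bigcup_L W^a(O_L)$.
\end{cor}
\begin{proof}
By Proposition \ref{largest} with $X=L^{I_K}$, each side of the first equality is the largest $\Lambda$-ring in $O_L^{I_K}$. The second follows because the coefficients of an automatic vector form a finite set, and so lie in a finite extension.
\end{proof}

\section{$\Lambda$-rings and periodicity of automatic Witt vectors}
\label{s4}
\noindent
We turn to Theorem \ref{second}. From now on $K$ is a number field and $R=O_K$. Claim (I) holds in the following more precise form, also stated in \cite{Uramoto18}.

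\begin{prop}
If $\xi\in W(O_{\bar K})$ is integral over $O_K$, then $X:=K\otimes O_K\langle\xi\rangle$ is finite \'etale over $K$, and $X\cap W^a(O_{\bar K})$ is its largest integral model.
\end{prop}
\begin{proof}
We identify $X$ with the $K$-subalgebra of $\bar K^{I_K}$ generated by $I_K\xi$, which is shift-stable and reduced. By Theorem \ref{refined}, $I_K\xi$ is a finite set of integral elements. Hence $X$ is a finite product of number fields. Each element of $X$ is algebraic over $K$, and so has a finite set of coefficients. As in $(1)\Leftrightarrow(2)$ above, it follows that $X\cap O_{\bar K}^{I_K}$ is the integral closure of $O_K$ in $X$. This ring is finite over $O_K$ and contains every integral model. By Proposition \ref{largest}, the largest $\Lambda$-ring in it is $X\cap W(O_{\bar K})$, which contains $O_K\langle\xi\rangle$ and is therefore the largest integral model. Its elements are integral, hence automatic.
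\end{proof}

For $\idf\in I_K$, write $\ida\sim_\idf\idb$ if $\ida=t\idb$ for some totally positive $t\in1+\idf\idb^{-1}$. This equivalence relation on $I_K$ has finitely many classes \cite{Deligne_Ribet}. We call $\xi$ \emph{periodic with respect to $\idf$} if $\xi_\ida=\xi_\idb$ whenever $\ida\sim_\idf\idb$.

Let $L/K$ be a finite Galois extension with group $G$. We call $\sigma\in G$ a \emph{Frobenius element above $\idp$} if there is a prime $\idP\mid\idp$ of $O_L$, possibly ramified, with $\sigma x\equiv x^{q_\idp}\bmod\idP$ for all $x\in O_L$. We quote two classical theorems \cite[Chapters V--VII]{Neukirch}. \emph{Chebotarev's theorem} implies that each $\sigma\in G$ is a Frobenius element above infinitely many primes. For abelian $G$, the \emph{reciprocity law} provides an ideal $\idc\in I_K$ (the conductor) and homomorphisms $\theta_\idp:K^\times\to G$ (the local norm residue symbols) such that:
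\begin{enumerate}
\item[(a)] $\theta_\idp(t)$ is a Frobenius element above $\idp$ if $v_\idp(t)=1$;
\item[(b)] $\theta_\idp(t)=1$ if $v_\idp(t)=0$ and $v_\idp(t-1)\geq v_\idp(\idc)$;
\item[(c)] $\prod_{\idp\in P_K}\theta_\idp(t)=1$ if $t$ is totally positive.
\end{enumerate}
As in \cite{Borger_Smit}, the plan is to match $\psi_\idp$ with Frobenius elements and then apply these two theorems. The matching comes from a form of Dwork's congruences.

\begin{lem}
\label{dwork}
Let $\sigma$ be a Frobenius element above $\idp$, with $\idP$ as above. If $\xi\in W(O_L)$ and $\idp^n\mid\ida$, then $\xi_{\idp\ida}\equiv\sigma\xi_\ida\bmod\idP^{n+1}$.
\end{lem}
\begin{proof}
For $n=0$, both sides are congruent to $\xi_\ida^{q_\idp}$. For $n\geq1$, write $\ida=\idp\idb$. By induction, the $O_K$-algebra maps $\eta\mapsto\eta_{\idp\idb}$ and $\eta\mapsto\sigma\eta_\idb$ from $W(O_L)$ to $O_L$ agree modulo $\idP^n$. They therefore agree modulo $\idP^{n+1}$ on $\idp W(O_L)$. They also do so at $\xi^{q_\idp}$, by the binomial theorem and $q_\idp\in\idP$. Hence they agree modulo $\idP^{n+1}$ at $\psi_\idp\xi\in\xi^{q_\idp}+\idp W(O_L)$, which is the claim.
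\end{proof}

\begin{proof}[Proof of Theorem \ref{second} (II)]
A periodic vector has a finite set of coefficients, so it is integral. Conversely, let $\xi$ be integral. Let $C$ be the finite set of all $K$-conjugates of its coefficients, and put $L:=K(C)$. Then $\xi\in W(O_L)$ by Corollary \ref{union}. Choose $d$ for $C\subseteq O_L$ as in Lemma \ref{finiteness}, and put $\idd:=d^{[L:K]}O_K$. For $\idP\mid\idp$ we have $v_\idP(d)\leq v_\idp(\idd)$, so distinct elements of $C$ are incongruent modulo $\idP^{v_\idp(\idd)+1}$. Lemma \ref{dwork} now gives, for every Frobenius element $\sigma$ above $\idp$,
\begin{equation}
\label{frobenius}
\sigma\xi_\ide=\xi_{\idp\ide}\qquad\text{whenever } v_\idp(\ide)\geq v_\idp(\idd).
\end{equation}
Any $\sigma,\sigma'\in G$ are Frobenius elements above some primes $\idp,\idp'\nmid\idd$. Thus (\ref{frobenius}) shows that $C=C_\xi$, and that $\sigma\sigma'\xi_\ide=\xi_{\idp\idp'\ide}=\sigma'\sigma\xi_\ide$ for all $\ide$. Hence $G$ is abelian.

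Next, let $t\in K^\times$ and $\ide\in I_K$, and put $\ide':=\idp^{v_\idp(t)}\ide$. We claim that
\begin{equation}
\label{symbol}
\theta_\idp(t)\,\xi_\ide=\xi_{\ide'}\qquad\text{whenever } v_\idp(\ide),\,v_\idp(\ide')\geq v_\idp(\idd).
\end{equation}
Write $t=x/y$ with $v_\idp(x),v_\idp(y)>0$. Both $x$ and $y$ are products of elements of valuation $1$ at $\idp$. By (a) and (\ref{frobenius}), both $\theta_\idp(x)\xi_\ide$ and $\theta_\idp(y)\xi_{\ide'}$ equal the coefficient of $\xi$ at $\idp^{v_\idp(x)}\ide=\idp^{v_\idp(y)}\ide'$. This proves (\ref{symbol}).

Finally, put $\idf:=\idc\idd$, and let $\ida=t\idb$ with $t\in1+\idf\idb^{-1}$ totally positive. If $v_\idp(\idb)<v_\idp(\idd)$, then $v_\idp(t-1)>v_\idp(\idc)$, so $v_\idp(t)=0$ and $\theta_\idp(t)=1$ by (b). If $v_\idp(\idb)\geq v_\idp(\idd)$, then also $v_\idp(\ida)\geq v_\idp(\idd)$ because $\ida\subseteq\idb+\idf$, and (\ref{symbol}) applies. In either case, changing the exponent of $\idp$ in an index from $v_\idp(\idb)$ to $v_\idp(\ida)$ acts on the coefficient by $\theta_\idp(t)$. Starting from $\idb$, do this in turn for the finitely many $\idp$ with $v_\idp(t)\neq0$ or $\theta_\idp(t)\neq1$. By (c) we obtain
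\[
\xi_\ida=\Bigl(\prod_\idp\theta_\idp(t)\Bigr)\xi_\idb=\xi_\idb.\qedhere
\]
\end{proof}

\section{Concluding remarks}
\label{s5}
\noindent
Lemma \ref{finiteness} controls all solutions of an equation at once. If $F\in O_K[T]$ is monic of degree $n$ with discriminant $D\neq0$, we may take for $C$ its set of roots, and $d=D$. Thus $F$ has at most $n^{\nu(D)}$ roots in $W_{O_K}(O_{\bar K})$, and each is generated by a DFAO with at most that many states. By \cite[\S3.2]{Uramoto20}, the least possible number of states for a root $\xi$ is $\dim_K K\otimes O_K\langle\xi\rangle$, so this dimension is bounded in terms of $F$ alone.

For $R=A=\integer$, Witt vectors are the Dold sequences of fixed point theory. There it is a result of Babenko and Bogaty\u{\i} that bounded sequences are periodic, and the proof presented in \cite[\S2.2]{BGW} estimates the absolute values of the M\"obius transform. Lemma \ref{finiteness} uses divisibility in place of size, which is why it applies to every $R$ and $A$ of \S\ref{s2s1}. This includes the Dedekind domains mentioned in a footnote to \cite[Theorem 3.3]{Uramoto18}, and the separability assumed there is not needed.

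\begin{thebibliography}{99}
\bibitem{Borger}
J.~Borger, The basic geometry of Witt vectors, I: The affine case, Algebra Number Theory 5 (2011), 231--285.

\bibitem{Borger_Smit}
J.~Borger, B.~de~Smit, Explicit class field theory and the algebraic geometry of $\Lambda$-rings, arXiv:1809.02295.

\bibitem{Buium}
A.~Buium, Arithmetic Differential Equations, Math. Surveys Monogr. 118, Amer. Math. Soc., 2005.

\bibitem{BGW}
J.~Byszewski, G.~Graff, T.~Ward, Dold sequences, periodic points, and dynamics, arXiv:2007.04031.

\bibitem{Christol}
G.~Christol, Ensembles presque p\'eriodiques $k$-reconnaissables, Theoret. Comput. Sci. 9 (1979), 141--145.

\bibitem{CKMR}
G.~Christol, T.~Kamae, M.~Mend\`es France, G.~Rauzy, Suites alg\'ebriques, automates et substitutions, Bull. Soc. Math. France 108 (1980), 401--419.

\bibitem{Deligne_Ribet}
P.~Deligne, K.~Ribet, Values of abelian $L$-functions at negative integers over totally real fields, Invent. Math. 59 (1980), 227--286.

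\bibitem{Joyal}
A.~Joyal, $\delta$-anneaux et vecteurs de Witt, C. R. Math. Rep. Acad. Sci. Canada 7 (1985), 177--182.

\bibitem{Neukirch}
J.~Neukirch, Algebraic Number Theory, Grundlehren Math. Wiss. 322, Springer, 1999.

\bibitem{Uramoto18}
T.~Uramoto, Semi-galois categories II: An arithmetic analogue of Christol's theorem, J. Algebra 508 (2018), 539--568; arXiv:1710.01021.

\bibitem{Uramoto20}
T.~Uramoto, Semi-galois categories III: Witt vectors by deformations of modular functions, arXiv:2007.13367.
\end{thebibliography}

\end{document}
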